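\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\title[A short proof of bounded gaps between primes]{A short proof of bounded gaps between primes in number fields and function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Fq}{\mathbb{F}_q}
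\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
Castillo, Hall, Lemke Oliver, Pollack, and Thompson carried the Maynard--Tao theorem on primes in admissible tuples over to number fields and to $\Fq(t)$. We give a short proof of their result, with the same numerical strength and from the same information about primes in progressions. The new step is a coupling that replaces the mutually exclusive events $\fp\mid\alpha+h_i$ by independent coin tosses. The quadratic forms of the sieve then become exactly diagonal, and their values are Riemann sums.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:introduction}

Write $p_n$ for the $n$th prime. Nobody can yet prove that $p_{n+1}-p_n=2$ infinitely often, but a good deal is known about small values of this difference. Goldston, Pintz, and Y{\i}ld{\i}r{\i}m \cite{GPY} showed that it can be an arbitrarily small fraction of $\log p_n$, and Zhang \cite{Zhang} showed that
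\[
\liminf_{n\to\infty}\,(p_{n+1}-p_n)<\infty.
\]
Maynard and Tao then found a different route to this conclusion, which led to the bounds $600$ \cite{Maynard} and $246$ \cite{Polymath}. A recent preprint of Stadlmann \cite{Stadlmann} reaches $240$, and further improvements have been announced (see \cite{Lewulis}).

Behind these results lies a conjecture of Hardy and Littlewood. Call a tuple $(h_1,\dots,h_k)$ of distinct integers \emph{admissible} if it misses a residue class modulo every prime.

\begin{conjecture}
Every admissible tuple has infinitely many translates consisting entirely of primes.
\end{conjecture}

The method of Maynard and Tao gives the following approximation.

\begin{theorem*}[Maynard--Tao]
If $k$ is large enough in terms of $m$, then every admissible $k$-tuple has infinitely many translates containing $m$ or more primes.
\end{theorem*}

Castillo, Hall, Lemke Oliver, Pollack, and Thompson \cite{CHLPT} extended this theorem to number fields and to $\Fq(t)$. Our purpose is to give a simpler proof of their extension. The three numbered statements in this section are theirs.

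Let $K$ be a number field with $r_2$ pairs of complex embeddings. A \emph{prime} of $\OK$ is a generator of a nonzero prime ideal. A tuple of distinct elements of $\OK$, or of $\Fq[t]$, is \emph{admissible} if it misses a residue class modulo every nonzero prime ideal.

\begin{theorem}
\label{thm:nf}
For each $m\ge2$ there is a $k_0$, depending only on $m$ and $r_2$, with the following property. If $k\ge k_0$ and $(h_1,\dots,h_k)$ is admissible in $\OK$, then $(\alpha+h_1,\dots,\alpha+h_k)$ contains $m$ or more primes for infinitely many $\alpha\in\OK$.
\end{theorem}

\begin{remark}
The case $K=\mathbb{Q}$ is the Maynard--Tao theorem, which we do not assume.
\end{remark}

\begin{corollary}
\label{cor:real}
A totally real field has infinitely many pairs of distinct primes whose difference has all its conjugates in $[-600,600]$.
\end{corollary}

In $\Fq[t]$, the word \emph{prime} will mean a monic irreducible polynomial.

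\begin{theorem}
\label{thm:ff}
For each $m\ge2$ there is a $k_0$, depending only on $m$, with the following property. If $k\ge k_0$ and $(h_1,\dots,h_k)$ is admissible in $\Fq[t]$, then in every sufficiently large degree there is a monic $f$ for which $(f+h_1,\dots,f+h_k)$ contains $m$ or more primes. When $m=2$, the value $k_0=105$ is allowed.
\end{theorem}

The earlier proofs known to us, including those over $\mathbb{Z}$, share one difficulty. A large prime divides at most one of the $\alpha+h_i$, so the $k$ variables of the sieve are not independent, and its quadratic forms are only approximately diagonal. There are two standard ways to evaluate these forms (see \cite{Granville} for a survey). Maynard's way, followed in \cite{CHLPT}, makes two changes of variables, separates the variables with $k(k-1)$ auxiliary M\"obius sums, compares the two sets of new variables, and repeatedly applies a mean value theorem for multiplicative functions. The way of Tao and Polymath \cite{Polymath}, taken to the Gaussian integers by Vatwani \cite{Vatwani}, approximates the cutoff function by sums of smooth tensor products and then finds the asymptotics of a $2k$-fold Fourier integral of an Euler product.

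We remove the dependence before choosing the weights. Lemma \ref{lem:coupling} constructs a uniformly random class $\ba$ modulo $\fp$ together with $k$ \emph{independent} coins, in such a way that the $i$th coin shows $1$ whenever $\fp\mid\ba+h_i$. Our weight is the conditional expectation, given $\ba$, of the square of a function of the coins. A coin may also show $1$ when $\fp\nmid\ba+h_i$, but the sum over primes needs only a lower bound, so these outcomes can be discarded by positivity. Both main terms then follow from exact orthogonality. We also place the sample points of the cutoff function so that these main terms are Riemann sums by construction. As a result, the sieve needs no M\"obius inversion, no off-diagonal estimate, no mean value theorem, no Fourier integral, and no smoothing.

We have not seen this coupling used in a sieve before, but the ideas around it are old. The weighted count comes from \cite{GPY}. The multidimensional cutoff, the quantity $M_k$, and the second moment argument in Lemma \ref{lem:Mk} are due to Maynard and Tao \cite{Maynard,Polymath}. Our orthogonal functions are the coin-tossing version of the normalized Ramanujan sums that diagonalize Selberg's sieve (see \cite{Ramare}), and inequality \eqref{eq:mass} is familiar from that sieve \cite{vLR}. Modeling divisibility by independent variables is a basic device of probabilistic number theory \cite{Kubilius}, where couplings also appear \cite{Arratia}.

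Section \ref{sec:method} contains the proof, which treats both kinds of field at once. What it quotes about primes is what \cite{CHLPT} quotes: the prime number theorem \eqref{eq:pnt} and the equidistribution results stated as Theorems \ref{thm:hinz} and \ref{thm:hayes}. Section \ref{sec:applications} obtains the constants $600$ and $105$ from the same two published computations as in \cite{CHLPT}.

\section{The Maynard--Tao method by coupling}
\label{sec:method}

Section \ref{subsec:dictionary} fixes notation and disposes of the remainder terms in the usual way. The sieve itself occupies Section \ref{subsec:sieve}, and the theorems are deduced in Section \ref{subsec:assembly}.

\subsection{The dictionary}
\label{subsec:dictionary}

Let $A$ be either $\Fq[t]$ or $\OK$, and in the second case put $d=[K:\mathbb{Q}]$. All ideals are nonzero, and $\fp$ denotes a prime ideal. We write $|\fq|=|A/\fq|$ and $\varphi(\fq)=|(A/\fq)^\times|$, and $\omega(\fq)$ is the number of prime ideals dividing $\fq$.

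We use the boxes of \cite{CHLPT}. If $A=\Fq[t]$ and $N=q^n$, then $A(N)$ consists of the monic polynomials of degree $n$. If $A=\OK$, then $A(N)=A_0(2N)\setminus A_0(N)$, where $A_0(N)$ is cut out by the conditions $0<\sigma(\alpha)\le N$ at the real embeddings and $|\sigma(\alpha)|\le N$ at the complex ones. Put $X=|A(N)|$, and let $P(N)$ be the set of primes in $A(N)$. Asymptotic notation refers to $N\to\infty$, and implied constants may depend on $A$ and on any other data that we have fixed.

Let $c_A$ be the residue of $\sum_\fa|\fa|^{-s}$ at $s=1$. We need two classical facts:
\begin{gather}
\sum_{|\fa|<y}\frac1{|\fa|}=c_A\log y+O(1)\qquad(y\ge1),\label{eq:harmonic}\\
|P(N)|\sim\frac{X}{c_A\log X}.\label{eq:pnt}
\end{gather}
For $\Fq[t]$ we have $c_A=1/\log q$. Each degree contributes $1$ to \eqref{eq:harmonic}, and \eqref{eq:pnt} is Gauss's estimate $|P(q^n)|\sim q^n/n$. For $\OK$, \eqref{eq:harmonic} follows by partial summation from the count $c_Ay+O(y^{1-1/d})$ for ideals of norm at most $y$ \cite[Ch.~VI]{Lang}. Estimate \eqref{eq:pnt} is Mitsui's theorem \cite{Mitsui} (see \cite{Kai} for a modern account). Indeed, in standard notation, the numbers of primes and of all elements in $A_0(N)$ are asymptotic to
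\[
\frac{w_K}{2^{r_1}h_K\mathrm{Reg}_K}\cdot\frac{N^d}{\log N^d}
\qquad\text{and}\qquad
\frac{(2\pi)^{r_2}}{\sqrt{|D_K|}}\cdot N^d,
\]
and the ratio of the two constants is $1/c_A$ by the class number formula.

For $0<\theta<1$, the primes of $A$ have \emph{level of distribution} $\theta$ if, for every $B>0$,
\begin{equation}
\label{eq:level}
\sum_{|\fq|\le X^\theta}\ \max_{b\in(A/\fq)^\times}
\left|\#\{\pi\in P(N):\pi\equiv b\bmod\fq\}-\frac{|P(N)|}{\varphi(\fq)}\right|
\ll_B\frac{X}{(\log X)^B}.
\end{equation}
Fix such a $\theta$, and fix an admissible tuple $(h_1,\dots,h_k)$ with $k\ge2$. We shall sum over the sets
\[
\cB_0=\bigcup_{j=1}^k\bigl(A(N)-h_j\bigr),\qquad
\cB_j=P(N)-h_j\subseteq\cB_0\quad(1\le j\le k).
\]
Put $X_0=X$ and $\rho_0(b,\fq)=1/|\fq|$. For $j\ge1$, put $X_j=|P(N)|$, and let $\rho_j(b,\fq)$ be $1/\varphi(\fq)$ if $b+h_j$ is a unit modulo $\fq$ and $0$ otherwise. The remainders are
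\[
\cE_j(\fq)=\max_{b\in A/\fq}\bigl|\#\{\alpha\in\cB_j:\alpha\equiv b\bmod\fq\}-X_j\rho_j(b,\fq)\bigr|.
\]

\begin{lemma}
\label{lem:remainder}
For each fixed integer $C\ge1$ and each $0\le j\le k$, we have
\[
\sum_{|\fq|\le X^\theta}C^{\omega(\fq)}\cE_j(\fq)=o(X).
\]
\end{lemma}

\begin{proof}
All sums are over $|\fq|\le X^\theta$. We first check that $\sum\cE_j(\fq)\ll_BX(\log X)^{-B}$. If $A=\Fq[t]$ and $N$ is large, then $\cB_0=A(N)$ and $\cE_0(\fq)=0$. No element of $P(N)$ divides $\fq$, so for $j\ge1$ the claim is \eqref{eq:level}.

Suppose that $A=\OK$. By Minkowski's theorem, $\fq$ contains a nonzero element with all conjugates $O(|\fq|^{1/d})$. Multiplying it by a fixed integral basis shows that the lattice $\fq\subset K\otimes\mathbb{R}$ has a fundamental domain of diameter $O(|\fq|^{1/d})$. The sets $\cB_0$ and $A(N)$ differ only within $O(1)$ of the boundary of the region defining $A(N)$. The $O(|\fq|^{1/d})$-neighborhood of that boundary has volume $O(N^{d-1}|\fq|^{1/d})$. Counting fundamental domains therefore gives
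\[
\cE_0(\fq)\ll(X/|\fq|)^{1-1/d}\le X^{1-(1-\theta)/d}/|\fq|,
\]
which suffices by \eqref{eq:harmonic}. For $j\ge1$, we must add to \eqref{eq:level} the elements of $P(N)$ that generate one of the $O(\log X)$ prime divisors of $\fq$. Every $\alpha\in A(N)$ has $|\sigma(\alpha)|\le2N$ and $\prod_\sigma|\sigma(\alpha)|\ge1$, so $\log|\sigma(\alpha)|=O(\log X)$ for all $\sigma$. By the unit theorem, an ideal thus has $O((\log X)^d)$ generators in $A(N)$. The total addition is $X^\theta(\log X)^{O(1)}$, and the claim follows.

In both cases, the bound for $\cE_0$ and the inclusion $\cB_j\subseteq\cB_0$ give $\cE_j(\fq)\ll X/\varphi(\fq)\le2^{\omega(\fq)}X/|\fq|$. For a positive integer $D$ we have $\sum D^{\omega(\fq)}/|\fq|\le(\sum1/|\fq|)^D\ll(\log X)^D$. Hence, by the Cauchy--Schwarz inequality,
\[
\Bigl(\sum C^{\omega(\fq)}\cE_j(\fq)\Bigr)^2
\le\sum\cE_j(\fq)\cdot\sum C^{2\omega(\fq)}\cE_j(\fq)
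\ll_BX^2(\log X)^{2C^2-B}.
\]
Take $B>2C^2$.
\end{proof}

\subsection{Sieve manipulations: Independent coins}
\label{subsec:sieve}

Fix a bounded, Riemann integrable function $F\colon[0,\infty)^k\to\mathbb{R}$ that vanishes outside the simplex $\mathcal{R}_k=\{x_1+\dots+x_k\le1\}$. Maynard's functionals are
\[
I(F)=\int F^2\,dx_1\cdots dx_k,\qquad
J_j(F)=\int\Bigl(\int F\,dx_j\Bigr)^2\prod_{i\ne j}dx_i.
\]
Our goal is a weight with the following properties.

\begin{proposition}
\label{prop:main}
Fix $0<\eps<1$. For each large $N$ there are a function $\nu\colon A\to[0,\infty)$ and a number $Y>0$ such that the sums $S_j=\sum_{\alpha\in\cB_j}\nu(\alpha)$ satisfy
\[
\frac{S_0}{Y}=I(F)+o(1),\qquad
\frac{S_j}{Y}\ge(1-\eps)^2\,\frac\theta2\,J_j(F)+o(1)\quad(1\le j\le k).
\]
\end{proposition}

The construction starts at a single prime. For $|\fp|>2k$, define $\delta_\fp\in(0,1)$ by
\[
(1-\delta_\fp)^k=1-\frac k{|\fp|}.
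\]
The inequalities $(1-\delta)^k\ge1-k\delta$ and $(1-\delta)^{-k}\ge1+k\delta$ give
\begin{equation}
\label{eq:delta}
\frac1{|\fp|}\le\delta_\fp\le\frac1{|\fp|-k}\le\min\Bigl(\frac12,\frac2{|\fp|}\Bigr).
\end{equation}

\begin{lemma}
\label{lem:coupling}
Suppose that $|\fp|>2k$ and that $h_1,\dots,h_k$ are distinct modulo $\fp$. On a finite probability space, there are a uniformly distributed $\ba_\fp\in A/\fp$ and variables $\xi_{\fp,1},\dots,\xi_{\fp,k}\in\{0,1\}$, independent of one another and each of mean $\delta_\fp$, such that
\[
\xi_{\fp,i}=0\quad\Longrightarrow\quad\ba_\fp+h_i\ne0.
\]
\end{lemma}

\begin{proof}
Toss the coins $\xi_{\fp,i}$ first. With probability $1-k/|\fp|$ they all show $0$; in that case choose $\ba_\fp$ uniformly from the $|\fp|-k$ classes other than $-h_1,\dots,-h_k$. Otherwise choose $i$ uniformly among the coins showing $1$, and put $\ba_\fp=-h_i$. By symmetry, the $k$ classes $-h_i$ share the probability $k/|\fp|$ equally.
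\end{proof}

Fix a squarefree ideal $\fw$, independent of $N$, that is divisible by the finitely many primes to which Lemma \ref{lem:coupling} does not apply, and by enough further primes that
\begin{equation}
\label{eq:tail}
\prod_{\fp\nmid\fw}\frac{1-\delta_\fp}{1-1/|\fp|}\ge1-\eps.
\end{equation}
This is possible because, by \eqref{eq:delta}, the factors lie in $(0,1]$ and are $1-O(|\fp|^{-2})$. By admissibility there is a class $v$ modulo $\fw$ for which every $v+h_i$ is a unit.

Let $\fm$ be the product of all prime ideals of norm at most $X$, with $N$ so large that $\fw\mid\fm$. Apply Lemma \ref{lem:coupling} independently at each $\fp\mid\fm$ with $\fp\nmid\fw$, and choose a further independent uniform class modulo $\fw$. By the Chinese remainder theorem, the resulting classes form a uniformly distributed $\ba\in A/\fm$.

Let $\cD$ be the set of squarefree ideals coprime to $\fw$ and of norm at most $X$. For $\fr\in\cD$, put
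\[
e_i(\fr)=\prod_{\fp\mid\fr}\frac{\delta_\fp-\xi_{\fp,i}}{1-\delta_\fp},\qquad
g(\fr)=\prod_{\fp\mid\fr}\frac{\delta_\fp}{1-\delta_\fp}.
\]
By \eqref{eq:delta}, we have $1/\varphi(\fr)\le g(\fr)\le1$. Set
\[
R=X^{(1-\eps)\theta/2},\qquad L=c_A\frac{\varphi(\fw)}{|\fw|}\log R.
\]
List $\cD$ in order of norm, breaking ties arbitrarily. Starting from $0$, lay intervals of lengths $g(\fr)/L$ end to end in this order, and let $x(\fr)$ be the left endpoint of the interval belonging to $\fr$. Our weight is defined by
\begin{gather*}
\Phi=\sum_{\fr_1,\dots,\fr_k\in\cD}F\bigl(x(\fr_1),\dots,x(\fr_k)\bigr)\,e_1(\fr_1)\cdots e_k(\fr_k),\\
\nu(\alpha)=\one_{\alpha\equiv v\bmod\fw}\cdot\EE\bigl[\Phi^2\bigm|\ba\equiv\alpha\bmod\fm\bigr].
\end{gather*}
Let $Z_j$ be the event that $\xi_{\fp,j}=0$ for every $\fp$.

\begin{lemma}
\label{lem:moments}
Every nonzero term of $\Phi$ has $|\fr_1\cdots\fr_k|\ll R$. Moreover,
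\[
\EE[\Phi^2]=\bigl(I(F)+o(1)\bigr)L^k,\qquad
\EE[\Phi^2\mid Z_j]=\bigl(J_j(F)+o(1)\bigr)L^{k+1}.
\]
\end{lemma}

\begin{proof}
For $\fr\in\cD$, sum $1/|\fa|$ over the ideals $\fa$ whose prime factors not dividing $\fw$ are exactly those of $\fr$. The geometric series give $|\fw|/(\varphi(\fw)\varphi(\fr))$. Since each such $\fa$ has $|\fa|\ge|\fr|$, it follows from \eqref{eq:harmonic} that
\begin{equation}
\label{eq:mass}
\frac1L\sum_{\substack{\fr\in\cD\\|\fr|<y}}g(\fr)
\ge\frac{\varphi(\fw)}{L|\fw|}\sum_{|\fa|<y}\frac1{|\fa|}
=\frac{\log y+O(1)}{\log R}\qquad(1\le y\le X).
\end{equation}
Taking $y=|\fr|$ gives $|\fr|\ll R^{x(\fr)}$. As $F$ vanishes outside $\mathcal{R}_k$, this proves the first assertion. Taking $y=X$ shows that our intervals cover $[0,1]$ when $N$ is large. Their lengths are at most $1/L=o(1)$.

The variables $e_i(\fp)$ are independent, with mean $0$ and variance $g(\fp)$. So the products $e_1(\fr_1)\cdots e_k(\fr_k)$ are orthogonal, and
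\[
\EE[\Phi^2]=\sum_{\fr_1,\dots,\fr_k}F\bigl(x(\fr_1),\dots,x(\fr_k)\bigr)^2\prod_{i}g(\fr_i).
\]
Conditioning on $Z_j$ turns $e_j(\fr)$ into the constant $g(\fr)$ and does not affect the other coins. Thus
\[
\EE[\Phi^2\mid Z_j]=\sum_{(\fr_i)_{i\ne j}}\Bigl(\sum_{\fr_j}F\bigl(x(\fr_1),\dots,x(\fr_k)\bigr)g(\fr_j)\Bigr)^2\prod_{i\ne j}g(\fr_i).
\]
The first expression is $L^k$ times a Riemann sum for $I(F)$. Once the square is expanded, the second is $L^{k+1}$ times a Riemann sum for $J_j(F)$, written as an integral in $k+1$ variables.
\end{proof}

We next compare the sums $S_j$ with expectations. Let $U_0$ be the whole probability space, and for $j\ge1$ let $U_j$ be the event that $\ba+h_j$ is a unit modulo $\fm$.

\begin{lemma}
\label{lem:transfer}
For $0\le j\le k$, we have $S_j=X_j\,\EE[\nu(\ba)\mid U_j]+o(X)$.
\end{lemma}

\begin{proof}
Expand $\Phi^2$. Each term is a bounded coefficient times a product
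\[
\prod_{i=1}^ke_i(\fr_i)e_i(\fs_i)=\prod_{\fp\mid\fd}G_\fp,
\]
where $\fd$ is the least common multiple of all the $\fr_i$ and $\fs_i$, and $G_\fp$ is a nonempty product of factors $e_i(\fp)$. A given $\fd$ arises from at most $4^{k\omega(\fd)}$ terms. For the nonzero terms, Lemma \ref{lem:moments} gives $|\fd|\ll R^2$, so $|\fw\fd|\le X^\theta$ when $N$ is large.

Different primes are independent, so the conditional expectation of this product given $\ba$ is $\prod_{\fp\mid\fd}\EE[G_\fp\mid\ba_\fp]$. This depends only on $\ba$ modulo $\fd$. Since $|e_i(\fp)|\le1$ and $\EE|e_i(\fp)|=2\delta_\fp$, we have
\[
\sum_{b\in A/\fp}\bigl|\EE[G_\fp\mid\ba_\fp=b]\bigr|\le|\fp|\,\EE|G_\fp|\le2|\fp|\delta_\fp\le4.
\]
Grouping the terms according to $\fq=\fw\fd$, we obtain functions $\lambda_\fq$ on $A/\fq$ with
\[
\nu(\alpha)=\sum_{\fq\mid\fm,\ |\fq|\le X^\theta}\lambda_\fq(\alpha),\qquad
\sum_{b\in A/\fq}|\lambda_\fq(b)|\ll4^{(k+1)\omega(\fq)}.
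\]
For $\fq\mid\fm$ we have $\rho_j(b,\fq)=\PP(\ba\equiv b\bmod\fq\mid U_j)$. By the definition of $\cE_j$, therefore,
\[
\sum_{\alpha\in\cB_j}\lambda_\fq(\alpha)=X_j\,\EE[\lambda_\fq(\ba)\mid U_j]+O\bigl(4^{(k+1)\omega(\fq)}\cE_j(\fq)\bigr).
\]
Sum over $\fq$ and apply Lemma \ref{lem:remainder}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take $Y=XL^k/|\fw|$, so that $X=o(Y)$. Let $V$ be the event $\ba\equiv v\bmod\fw$, which is independent of the coins. Each $U_j$ is determined by $\ba$, so
\[
\EE[\nu(\ba)\mid U_j]=\EE[\one_V\Phi^2\mid U_j].
\]
For $j=0$ this is $\EE[\Phi^2]/|\fw|$, and Lemmas \ref{lem:moments} and \ref{lem:transfer} give the estimate for $S_0$.

For $j\ge1$, Lemma \ref{lem:coupling} and the choice of $v$ show that $V\cap Z_j\subseteq U_j$. Since $\Phi^2\ge0$,
\[
\EE[\one_V\Phi^2\mid U_j]\ge\frac{\PP(V)\,\PP(Z_j)}{\PP(U_j)}\,\EE[\Phi^2\mid Z_j].
\]
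By \eqref{eq:tail},
\[
\frac{\PP(V)\,\PP(Z_j)}{\PP(U_j)}=\frac1{\varphi(\fw)}\prod_{\fp\mid\fm,\ \fp\nmid\fw}\frac{1-\delta_\fp}{1-1/|\fp|}\ge\frac{1-\eps}{\varphi(\fw)}.
\]
Lemmas \ref{lem:moments} and \ref{lem:transfer} now yield
\[
S_j\ge(1-\eps)\frac{|P(N)|L^{k+1}}{\varphi(\fw)}\bigl(J_j(F)+o(1)\bigr)+o(X).
\]
Finally, \eqref{eq:pnt} gives $|P(N)|L^{k+1}/\varphi(\fw)\sim Y\log R/\log X=(1-\eps)\theta Y/2$.
\end{proof}

\begin{remark}
The whole cost of independence is the product in \eqref{eq:tail}, which is the $k$th root of the tail of the Hardy--Littlewood singular series.
\end{remark}

\subsection{Assembling the theorems}
\label{subsec:assembly}

Let $M_k$ be the supremum of $\sum_{j=1}^kJ_j(F)/I(F)$ over all $F$ as in Section \ref{subsec:sieve} with $I(F)>0$. We recover the criterion of \cite[Corollary 2.6]{CHLPT}.

\begin{corollary}
\label{cor:criterion}
Suppose that the primes of $A$ have level of distribution $\theta$ and that $\theta M_k/2>m-1$. If $(h_1,\dots,h_k)$ is admissible, then for every large $N$ there is an $\alpha\in A$ such that $m$ or more of the $\alpha+h_j$ lie in $P(N)$.
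\end{corollary}

\begin{proof}
Choose $F$ and $\eps$ with $(1-\eps)^2\frac\theta2\sum_jJ_j(F)>(m-1)I(F)$. By Proposition \ref{prop:main},
\[
\sum_{\alpha\in\cB_0}\nu(\alpha)\Bigl(\#\{j:\alpha+h_j\in P(N)\}-(m-1)\Bigr)=\sum_{j=1}^kS_j-(m-1)S_0>0
\]
for large $N$. Some term on the left is therefore positive.
\end{proof}

To use the criterion we need $M_k\to\infty$. The following is the argument of Maynard and Tao, with a convenient choice of parameters. Sharper bounds are in \cite{Polymath,Lewulis}.

\begin{lemma}
\label{lem:Mk}
For all large $k$, we have $M_k\ge\log k-2\log\log k-1$.
\end{lemma}

\begin{proof}
Put $\ell=\log k$. Let $u(x)=1/x$ for $1/(k\ell)\le x\le1/\ell^2$, and let $u(x)=0$ elsewhere. Write
\[
\mu=\int u=\ell-\log\ell,\qquad\gamma=\int u^2=\ell(k-\ell).
\]
Take $F=u(x_1)\cdots u(x_k)$ on $\mathcal{R}_k$, so that $0<I(F)\le\gamma^k$. If $\sum_{i\ne j}x_i\le1-\ell^{-2}$, then $\int F\,dx_j=\mu\prod_{i\ne j}u(x_i)$. Hence
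\[
J_j(F)\ge\mu^2\gamma^{k-1}\,\PP(T\le1-\ell^{-2}),
\]
where $T$ is a sum of $k-1$ independent variables with density $u^2/\gamma$. Each has mean $\mu/\gamma$ and second moment $1/(k\ell^3)$. So for large $k$,
\[
\EE[T]=\frac{k-1}{k-\ell}\Bigl(1-\frac{\log\ell}\ell\Bigr)\le1-\frac2\ell,\qquad
\operatorname{Var}(T)\le\frac1{\ell^3}.
\]
Chebyshev's inequality gives $\PP(T>1-\ell^{-2})\le\PP(T-\EE[T]>1/\ell)\le1/\ell$. Therefore
\[
M_k\ge\frac{k\mu^2}\gamma\Bigl(1-\frac1\ell\Bigr)\ge\frac{(\ell-\log\ell)^2}\ell\Bigl(1-\frac1\ell\Bigr)\ge\ell-2\log\ell-1.\qedhere
\]
\end{proof}

It remains to supply a value of $\theta$. For number fields we use Hinz's form of the Bombieri--Vinogradov theorem, and for polynomials we use a consequence of Weil's Riemann hypothesis for curves.

\begin{theorem}[Hinz \cite{Hinz}]
\label{thm:hinz}
For $A=\OK$, estimate \eqref{eq:level} holds whenever $\theta<2/(2r_2+5)$. If $K$ is totally real, it holds whenever $\theta<1/2$.
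\end{theorem}

\begin{theorem}[Weil, Hayes \cite{Hayes}]
\label{thm:hayes}
For $A=\Fq[t]$, the maximum in \eqref{eq:level} is $O(X^{1/2}\log(2|\fq|))$. Consequently \eqref{eq:level} holds whenever $\theta<1/2$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:nf} and \ref{thm:ff}]
By the last two theorems, Corollary \ref{cor:criterion} applies with a suitable $\theta$ as soon as
\begin{equation}
\label{eq:threshold}
M_k>
\begin{cases}
4(m-1)&\text{if $A=\Fq[t]$, or if $K$ is totally real},\\
(2r_2+5)(m-1)&\text{for any other $K$}.
\end{cases}
\end{equation}
By Lemma \ref{lem:Mk}, this holds for all $k\ge k_0$, where $k_0$ depends only on the right-hand side. For $A=\OK$, the sets $P(2^n)$ are disjoint, so a single $\alpha$ can serve for at most $k$ of them, and we obtain infinitely many $\alpha$. For $A=\Fq[t]$ and $N=q^n$, the element produced is monic of degree $n$ once $n$ exceeds every $\deg h_j$. The value $105$ is justified in Section \ref{subsec:poly}.
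\end{proof}

\section{Applications}
\label{sec:applications}

The explicit constants rest on two finite computations, both recorded in \cite{Maynard}. Maynard showed that $M_{105}>4$ \cite[Proposition 4.3]{Maynard}, by taking $F$ to be a polynomial on $\mathcal{R}_{105}$. Engelsma found an admissible $105$-tuple of rational integers lying in $[0,600]$.

\subsection{Gaps in totally real fields}

\begin{proof}[Proof of Corollary \ref{cor:real}]
Let $\fp$ be a prime ideal of $\OK$ above $p$. Since $\fp\cap\mathbb{Z}=p\mathbb{Z}$, a rational integer whose class is missed by Engelsma's tuple modulo $p$ is also missed modulo $\fp$. The tuple is thus admissible in $\OK$. Condition \eqref{eq:threshold} holds with $m=2$ and $k=105$, so infinitely many translates contain two primes. These primes differ by a nonzero rational integer of absolute value at most $600$.
\end{proof}

\subsection{Gaps in $\Fq(t)$}
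\label{subsec:poly}

Condition \eqref{eq:threshold} likewise holds for $\Fq[t]$ with $m=2$ and $k=105$, whatever the value of $q$. Any longer admissible tuple contains an admissible $105$-tuple, so $k_0=105$ is allowed. This completes the proof of Theorem \ref{thm:ff}. Since we obtain primes in every large degree, the deduction of gap densities in \cite[\S3.2]{CHLPT} also applies without change.

\end{document}
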